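\documentclass[prd,floatfix,nofootinbib,10pt]{revtex4-2}
\usepackage{amssymb,amsmath,bm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\az}{a^{(0)}}
\newcommand{\ao}{a^{(1)}}
\newcommand{\pL}{\pi^0\Lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\MeV}{~\mathrm{MeV}}
\newcommand{\fm}{~\mathrm{fm}}

\begin{document}

\title{Strength and shape of the isospin-violating threshold peaks in
$\psi(3686)\to\Lambda\bar\Lambda\pi^0\eta$ without a production model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narrow peaks at the $\bar KN$ and $K\bar K$ thresholds have been predicted in
$\psi(3686)\to\Lambda\bar\Lambda\pi^0\eta$, up to normalization, from an SU(3)
production vertex and chiral unitary amplitudes. We show that the term
responsible for each peak equals the amplitude of an isospin-allowed decay, to
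$pK^-\bar\Lambda\eta$ or $\Lambda\bar\Lambda K^+K^-$, times a ratio of two-body
scattering amplitudes. The relation holds for any production vertex, to all
orders in the threshold splitting and the Coulomb interaction. For the
$\pi^0\Lambda$ peak its coefficient at threshold is fixed by kaonic hydrogen and
stopped-$K^-$ data, with a $12\%$ error. Midway between the $\bar KN$ thresholds
this term amounts to $3.4$--$4.9\%$ of the $K^-p$ mass distribution, for any
isovector scattering length of modulus up to 1~fm. The peak has nearly the same
shape with and without a $\Sigma(1430)$ cusp in the isovector amplitude. That
amplitude is isolated instead by the ratio to the $K^-p$ distribution, in which
the $\Lambda(1405)$ cancels. For the $\pi^0\eta$ peak we obtain the corresponding
ratio and a sharp unitarity bound. Mixing and one-photon annihilation add a
remainder, whose energy dependence we derive but whose size must be measured.
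\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Isospin-forbidden charmonium decays are sensitive to the rescattering of the
final hadrons. Loops of charged and neutral particles, which cancel for equal
masses, fail to cancel near their thresholds. The difference is of the order of
the square root of the mass splitting and is concentrated in a few MeV. This is
the mechanism of $a_0(980)$--$f_0(980)$ mixing~\cite{Achasov79,Hanhart07}. It has
recently been applied to meson--baryon pairs in
$J/\psi\to\Lambda\bar\Sigma^0\eta$~\cite{Dai26} and
$J/\psi\to\Lambda\bar\Lambda\pi^0$~\cite{Ren26}.

The $\pi\Lambda$ system is of particular interest. Coupled-channel calculations
give an $I=1$ structure at the $\bar KN$ threshold~\cite{Oller01,Jido03}, known
as the $\Sigma(1430)$, and Belle has observed a signal there~\cite{Belle23}. The
$I=1$ $\bar KN$ amplitude is much less well known than the $K^-p$ one, and is
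now being studied with kaonic deuterium~\cite{Feijoo26,Marri26}.

Song, Ren and Oset~\cite{Song26} have calculated the mass distributions of
$J/\psi,\psi(3686)\to\Lambda\bar\Lambda\pi^0\eta$. For the $\psi(3686)$ they find
a narrow $a_0(980)$ peak in $\pi^0\eta$ and a prominent $\pL$ peak, which they
identify with the $\Sigma(1430)$. Their calculation uses three SU(3) production
couplings and chiral amplitudes with cutoffs, and it omits the Coulomb force.
The distributions are normalized to unit area, so the rates in the peaks are
not predicted. In Ref.~\cite{Ren26} the normalization is fitted to the
isospin-violating data themselves.

Several general results on split thresholds are available. The zero-range
description of $K^-p$ and $\bar K^0n$, including the mass difference and the
Coulomb force, is due to Dalitz and Tuan~\cite{Dalitz60}. Similar formulas have
been used for the $X(3872)$~\cite{Braaten08} and for the $\Sigma N$
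cusps~\cite{Sone26}. Achasov, Kozhevnikov and Shestakov related the narrow
scalar-meson peak to the $K\bar K$ production amplitude through a resonance
propagator and its couplings~\cite{Achasov16}. For heavy-meson pairs from an
isoscalar source, the charged-to-neutral yield ratio is known to depend only on
isovector scattering~\cite{Dubynskiy07,Li13}. From Ref.~\cite{Dubynskiy07} we
take the idea of assigning the long-distance isospin breaking entirely to the
charged channel.

In this work we use that idea to determine the strength of the peaks of
Ref.~\cite{Song26}. We express the threshold term of the forbidden decay through
an allowed decay and the physical two-body amplitudes, Eq.~\eqref{eq:master}.
For $\pL$ the coefficient at threshold then follows from measured quantities,
Eq.~\eqref{eq:hc}, with no potential, cutoff, resonance parameter or isospin
decomposition. We are not aware of an earlier determination of this kind. We
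also examine what the peak can tell us about the $\Sigma(1430)$, and we give the
line shape for a production mechanism that itself violates isospin.

\section{Formalism}
\label{sec:formalism}

Let $\Psi$ be the decaying charmonium and $W$ the invariant mass of an $S$-wave
hadron pair. The other two particles are spectators. We label by $c$ and $n$ the
charged and neutral channels with nearby thresholds $W_c<W_n$, and by $j$ an
open isovector channel. The two cases are
\begin{equation}
\begin{array}{c|c|c|c|c|c}
 \text{spectators}& j & c & n & W_c~(\mathrm{MeV}) & W_n~(\mathrm{MeV})\\ \hline
 \bar\Lambda\eta & \pL & K^-p & \bar K^0n & 1431.95 & 1437.18\\
 \Lambda\bar\Lambda & \pi^0\eta & K^+K^- & K^0\bar K^0 & 987.35 & 995.22
\end{array}
\label{eq:cases}
\end{equation}
In both cases the spectators are neutral and isoscalar. Charge conjugation gives
the $\pi^0\bar\Lambda$ distribution.

\subsection{Primary production and coupled-channel amplitudes}

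We write the scattering matrix $f$ and the vector $A$ of decay amplitudes in the
form required by two-body unitarity~\cite{Aitchison72},
\begin{equation}
 f=K+KJf,\qquad A=s+KJA .
\label{eq:LS}
\end{equation}
Here $K(W)$ is real and symmetric, and $J(W)$ is the diagonal matrix of loop
functions. In an open channel $\rho_i\equiv\im J_i$ is the momentum $k_i$, up to
a Coulomb factor, and unitarity reads $\im f=f^\dagger\rho f$. The number of
channels and the form of $K$ are arbitrary.

The source $s$ may depend on all spins and spectator momenta, and no flavor
symmetry is imposed on it. We assume that $K$ and $s$ are regular in $W$ near
the two thresholds. This excludes a triangle singularity in that region.

The chiral unitary amplitudes $T=(1-VG)^{-1}V$~\cite{Oller97,Oset98} are a
special case. With $n_i=M_i/(4\pi W)$ for a baryon of mass $M_i$, or
$n_i=1/(8\pi W)$ for two mesons, one has $K_{il}=-\sqrt{n_in_l}\,V_{il}$ and
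$J_i=-G_i/n_i$. The component $s_i$ is $\sqrt{n_i}$ times the production weight.

\subsection{Loop functions}

A real, regular, diagonal part $r$ of $J$ can be removed by the replacements
$K\to(1-Kr)^{-1}K$ and $s\to(1-Kr)^{-1}s$, which leave $f$ and $A$ unchanged.
We use this freedom to set
\begin{equation}
 J_n=ik_n,\qquad
 J_c=ik_c+2\gamma\left[\ln\frac{\mu}{-ik_c}-\gamma_E
 -\psi\!\left(1-\frac{i\gamma}{k_c}\right)\right].
\label{eq:loops}
\end{equation}
Below threshold $k_i=i\kappa_i$ with $\kappa_i>0$. In Eq.~\eqref{eq:loops}, $\mu$
is the reduced mass of channel $c$, $\gamma=\alpha\mu$, $\gamma_E$ is Euler's
constant, and $\psi$ is the digamma function. The function $J_c$ is the finite
part of the attractive Coulomb Green function at the origin (see the Appendix
and Ref.~\cite{Kong00}). Above threshold,
\begin{equation}
 \rho_c=\frac{2\pi\gamma}{1-e^{-2\pi\gamma/k_c}},\qquad
 \re J_c=2\gamma\left[\ln\frac{\mu}{k_c}-\gamma_E
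 -\re\psi\!\left(1+\frac{i\gamma}{k_c}\right)\right].
\label{eq:rhoc}
\end{equation}
The Sommerfeld factor of the outgoing pair is thus contained in $\rho_c$ and not
in $A_c$. Setting $\gamma=0$ removes the Coulomb force.

\subsection{Final-state rescattering amplitudes}

\subsubsection{Relation between the forbidden and allowed decays}

Consider a reference problem with the same $K$ and $s$, in which $J_c$ is
replaced by $J_n$. We denote its quantities by a hat and define
\begin{equation}
 \Delta(W)=J_c-J_n .
\end{equation}
If $e_c$ is the unit vector of channel $c$, then $J=\hat J+\Delta\,e_ce_c^T$, and
Eq.~\eqref{eq:LS} becomes $(1-K\hat J)A=s+\Delta\,Ke_cA_c$. Multiplying by
$(1-K\hat J)^{-1}$, we obtain for every channel $i$
\begin{equation}
 A_i=\hat A_i+\Delta\,\hat f_{ic}\,A_c .
\label{eq:rankone}
\end{equation}
The column $f_{ic}$ is the solution for the particular source $s=Ke_c$. Hence
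\begin{equation}
 f_{ic}=\hat f_{ic}\,(1+\Delta f_{cc}).
\label{eq:fhat}
\end{equation}
Eliminating $\hat f_{jc}$ between these two equations gives
\begin{equation}
 A_j=\hat A_j+\frac{\Delta\,f_{jc}}{1+\Delta\,f_{cc}}\;A_c .
\label{eq:master}
\end{equation}
No expansion and no isospin symmetry have been used.

We call the second term of Eq.~\eqref{eq:master} the \emph{threshold term} and
$\hat A_j$ the \emph{remainder}. The threshold term depends on the source only
through the allowed amplitude $A_c$. It carries the whole singularity at $W_c$,
since $\hat A_j$ does not contain $J_c$.

\subsubsection{Isospin structure}

Let $\delta$ count powers of $m_d-m_u$ or $\alpha$. In the reference problem the
channels $c$ and $n$ are degenerate. Isospin is then broken only by $K$, by $s$,
and by the loops of distant channels, and all of these effects are regular and
of order $\delta$. Therefore $\hat A_j=O(\delta)$. In contrast,
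$\Delta=O(\sqrt\delta)$ when $|W-W_c|$ is of order $W_n-W_c$.

We define the \emph{leading approximation} by dropping these regular sources of
isospin breaking and keeping $\Delta$ to all orders. In this approximation
$\hat A_j=0$. In Sec.~\ref{sec:general} we allow the source to break isospin by
an arbitrary amount.

If the regular breaking in the two-body interaction is dropped, the elimination
of the distant channels described in the Appendix gives
\begin{equation}
 \hat f_{cc}=\frac12\sum_{I=0,1}\frac{a^{(I)}}{1-a^{(I)}J_n},\qquad
 \hat f_{jc}=\frac{g_j}{\sqrt2\,(1-\ao J_n)},\qquad
 \sum_{j\in I=1}\beta_j=\im\ao ,
\label{eq:isospin}
\end{equation}
with $\beta_j=\rho_j|g_j|^2$. The functions $a^{(I)}(W)$ and $g_j(W)$ have no
branch point at $W_c$ or $W_n$. At threshold, $a^{(I)}$ is the complex
scattering length for isospin $I$.

\subsection{Isospin violation from mixing and one-photon annihilation}
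\label{sec:remainder}

The $\pi^0$--$\eta$ mixing terms of Ref.~\cite{Song26} belong to the remainder.
They do not determine it, because two other effects enter at the same order.

The first is $\Lambda$--$\Sigma^0$ mixing~\cite{Dalitz64}, whose importance can
be seen at tree level. For diagonal flavor matrices the vertex of
Ref.~\cite{Song26} reduces to $S\langle\bar BBPP\rangle$, where $S$ is the sum of
the three couplings. Let
\begin{equation}
 \lambda_3=\frac{\mathrm{diag}(1,-1,0)}{\sqrt2},\qquad
 \lambda_8=\frac{\mathrm{diag}(1,1,-2)}{\sqrt6},\qquad
 \lambda_\eta=\frac{\mathrm{diag}(1,1,-1)}{\sqrt3}.
\end{equation}
To first order in the mixing angles, the $\pi^0$, $\eta$ and $\Lambda$ correspond
to $\lambda_3+\epsilon\lambda_\eta$, $\lambda_\eta-\epsilon\lambda_3$ and
$\lambda_8-\theta\lambda_3$. The tree amplitude is
\begin{equation}
 t_{\rm Tree}=2S\left[\epsilon\langle\lambda_8^2\lambda_\eta^2\rangle
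 -\epsilon\langle\lambda_8^2\lambda_3^2\rangle
 -2\theta\langle\lambda_3^2\lambda_8\lambda_\eta\rangle\right]
 =\frac S3\left(\epsilon-2\sqrt2\,\theta\right),
\label{eq:tree}
\end{equation}
since the three traces are $1/3$, $1/6$ and $1/\sqrt{18}$. For $\theta=0$ this is
the amplitude of Ref.~\cite{Song26}. At lowest order in the quark masses the two
octet mixing angles are equal, because both diagonalize
$\langle\mathcal M\lambda_a\lambda_b\rangle$, with $a,b=3,8$ and $\mathcal M$ the
quark mass matrix. Taking $\theta=\epsilon$ multiplies the tree amplitude by
$-1.8$.

The second effect is $\Psi\to\gamma^*\to$ hadrons, which supplies an isovector
source. It is formally of order $\alpha$, but it competes with an OZI-suppressed
strong decay and need not be small. Indeed, the measured rate of
$J/\psi\to\Lambda\bar\Lambda\pi^0$ is about one quarter of that of
$J/\psi\to\Lambda\bar\Lambda\eta$~\cite{BESIII13}. We therefore leave the size of
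the remainder free.

\subsection{Invariant-mass distributions}

The phase space factorizes as $\dd\Phi_4=\dd\Phi_3\,\dd\Phi_2\,\dd W^2/(2\pi)$,
where $\dd\Phi_3$ describes the spectators and a system of mass $W$. This factor
is common to all channels of the pair. The $S$-wave distributions are thus
\begin{equation}
 N_i(W)\equiv\frac{\dd\Gamma_i}{\dd W}=\rho_i\,\|A_i\|^2 .
\label{eq:N}
\end{equation}
The squared norm includes the spin sum, the integral over $\dd\Phi_3$ and a
channel-independent factor. Other partial waves add incoherently after the
angular integration.

For $W>W_c$, Eq.~\eqref{eq:master} and the Cauchy--Schwarz inequality give
\begin{equation}
 N_j=R_jN_c+\hat N_j+I_j,\qquad |I_j|\le2\sqrt{R_jN_c\,\hat N_j}\,,
\label{eq:rates}
\end{equation}
where $\hat N_j=\rho_j\|\hat A_j\|^2$, $I_j$ is the interference term, and
\begin{equation}
 R_j=\frac{|\Delta|^2}{\rho_c}\,h_j,\qquad
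 h_j=\rho_j|\hat f_{jc}|^2=\frac{\rho_j|f_{jc}|^2}{|1+\Delta f_{cc}|^2}.
\label{eq:R}
\end{equation}
The function $R_j$ is the same for every production mechanism. In the leading
approximation it is the ratio of the forbidden and allowed distributions, and
Eq.~\eqref{eq:isospin} gives
\begin{equation}
 \frac{N_j}{N_c}=R_j=\frac{|\Delta|^2}{2\rho_c}\,
 \frac{\beta_j}{|1-\ao J_n|^2}.
\label{eq:Riso}
\end{equation}
The isoscalar amplitude, which contains the $\Lambda(1405)$ or the $f_0(980)$,
has cancelled whatever its energy dependence.

\section{Results and discussion}
\label{sec:results}

All numbers below are direct evaluations of the closed formulas. No fit or
simulation is involved.

\subsection{Numerical input}

For $\bar KN$ we have $\mu=323.5\MeV$, $\gamma=2.36\MeV$, and
\begin{equation}
 k_0\equiv\kappa_n(W_c)=58.2\MeV=0.295\fm^{-1}.
\end{equation}
With $z=(W-W_c)/(W_n-W_c)$, the momenta are $k_c=k_0\sqrt z$ and
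$k_n=k_0\sqrt{z-1}$, to better than $1\%$ for $|z|\le2$.

Let $f^0$ be the scattering matrix for $J_c=0$, with all other loops physical,
and let $a_p=f^0_{cc}(W_c)$. We show in the Appendix that $a_p$ is the $K^-p$
scattering length of the resummed Deser formula~\cite{Meissner04,Baru09}. The
SIDDHARTA-2 shift and width of kaonic hydrogen, $\varepsilon_{1s}=-303\pm17$~eV
and $\Gamma_{1s}=607\pm62$~eV, correspond to~\cite{Siddharta}
\begin{equation}
 a_p=\left[(-0.715\pm0.054)+i\,(0.905\pm0.091)\right]\fm .
\label{eq:ap}
\end{equation}

For $K^-$ absorption at rest in hydrogen, the fraction of charged final states
is $0.664\pm0.011$, and the share of $\pL$ among the neutral ones is
$0.189\pm0.015$~\cite{Nowak78}. As usual, we identify these with the $S$-wave
ratios at threshold and neglect radiative capture. The branching fractions are
\begin{equation}
 B_{\pL}=0.0635\pm0.0055,\qquad B_{\pi^0\Sigma^0}=0.272\pm0.010 .
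\label{eq:B}
\end{equation}
Errors are added in quadrature.

\subsection{Strength of the $\pL$ peak}

Equation~\eqref{eq:fhat} holds for any value of $J_c$, and changing $J_c$
multiplies all the $f_{ic}$ by the same factor. The branching fractions are
therefore the same with and without the $K^-p$ Coulomb force. Unitarity for
$f^0$ at $W_c$ then gives $\rho_j|f^0_{jc}|^2=B_j\im a_p$.

For $J_c=0$ and $W=W_c$ one has $\Delta=k_0$, so that
$\hat f_{ic}=f^0_{ic}/(1+k_0a_p)$. It follows that
\begin{equation}
 h_{\pL}(W_c)=\frac{B_{\pL}\,\im a_p}{|1+k_0a_p|^2}
 =\frac{0.0635\times0.905\fm}{0.694}=(0.083\pm0.010)\fm .
\label{eq:hc}
\end{equation}
This is our main result. It requires neither isospin symmetry nor an
effective-range expansion. Any two interactions of the form~\eqref{eq:LS} that
share the values in Eqs.~\eqref{eq:ap} and \eqref{eq:B} give the same $R_{\pL}$
at threshold, whatever their $I=1$ poles.

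If the Coulomb force is omitted in the decay, as in Refs.~\cite{Song26,Ren26},
the height of the peak in the leading approximation is
\begin{equation}
 \left.\frac{\dd\Gamma(\Psi\to\Lambda\bar\Lambda\pi^0\eta)}{\dd M_{\pL}}
 \right|_{W_c}
 =(1.42\pm0.17)\MeV\times\lim_{k_c\to0}\frac1{k_c}
 \frac{\dd\Gamma(\Psi\to pK^-\bar\Lambda\eta)}{\dd M_{K^-p}},
\label{eq:height}
\end{equation}
where the coefficient is $k_0^2h_{\pL}(W_c)$.

To move away from $W_c$, we take $\ao$ and $\beta_j$ constant over the few MeV
involved. Equation~\eqref{eq:Riso} becomes
\begin{equation}
 R_{\pL}(W)=h_{\pL}(W_c)\,\frac{|\Delta|^2}{\rho_c}
 \left|\frac{1+k_0\ao}{1-\ao J_n}\right|^2 .
\label{eq:RW}
\end{equation}
At $z=1/2$ we have $|\Delta|^2/\rho_c=102\MeV$, compared with $82\MeV$ for
$\gamma=0$. The Coulomb force thus raises the ratio by about one quarter.

The dependence on $\ao$ at this energy is weak. The function
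$(1+k_0a)/(1+k_0a/\sqrt2)$ is a M\"obius map with real coefficients whose pole
lies outside the disk $|a|\le1\fm$. It sends this disk onto the disk with
diameter $[0.891,1.071]$. Hence
\begin{equation}
 3.4\%\le R_{\pL}(1434.6\MeV)\le4.9\%\qquad\text{for all }|\ao|\le1\fm,
\label{eq:mid}
\end{equation}
with an overall error of $12\%$ from Eq.~\eqref{eq:hc}.

The threshold data also restrict $\ao$. By isospin symmetry the $I=1$ share of
the absorption is $1-3B_{\pi^0\Sigma^0}=0.18\pm0.03$. Summing $h_j(W_c)$ over the
isovector channels and using Eq.~\eqref{eq:isospin}, we find
\begin{equation}
 \frac{\im\ao}{|1+k_0\ao|^2}
 =\frac{2\,(1-3B_{\pi^0\Sigma^0})\im a_p}{|1+k_0a_p|^2}=(0.48\pm0.09)\fm .
\label{eq:Ima1}
\end{equation}
For illustration we take three values compatible with this constraint,
\begin{equation}
 \text{A: }\ao=(0.5+0.7i)\fm,\qquad
 \text{B: }\ao=0.5i\fm,\qquad
 \text{C: }\ao=(-0.5+0.4i)\fm .
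\label{eq:sets}
\end{equation}
Set A is close to the chiral result $(0.48+0.87i)\fm$ of Ref.~\cite{Mai12}. Its
isovector line shape $|1-\ao J_n|^{-2}$ has the upward cusp associated with the
$\Sigma(1430)$. For set C this function decreases through the threshold and has
no peak there. Sets B and C serve only to test the sensitivity to the cusp. The
resulting ratios are listed in Table~\ref{tab:R}.

\begin{table}[htbp]
\caption{The ratio $R_{\pL}$ of Eq.~\eqref{eq:RW}, with the Coulomb force
included. The last three columns share a $12\%$ normalization error.}
\label{tab:R}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 $z$ & $W$ (MeV) & $\Delta$ (MeV) & $\rho_c$ (MeV) & A (\%) & B (\%) & C (\%)\\
\hline
 $0^+$ & 1431.9 & $78.7+14.8i$ & 14.8 & 18 & 18 & 18\\
 $1/4$ & 1433.3 & $61.7+37.1i$ & 37.1 & 6.1 & 5.9 & 5.6\\
 $1/2$ & 1434.6 & $50.9+49.0i$ & 49.0 & 4.7 & 4.3 & 3.9\\
 $3/4$ & 1435.9 & $37.9+58.2i$ & 58.2 & 4.1 & 3.5 & 3.0\\
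 $1$   & 1437.2 & $8.1+65.9i$  & 65.9 & 3.8 & 2.9 & 2.1\\
 $2$   & 1442.4 & $6.5+31.7i$  & 89.9 & 0.45 & 0.38 & 0.29\\
\end{tabular}
\end{ruledtabular}
\end{table}

The scale $\mu$ in the logarithm of Eq.~\eqref{eq:loops} is a convention.
Changing it moves a piece of order $\alpha$ between the two terms of
Eq.~\eqref{eq:master} and leaves their sum unchanged. A factor of two shifts
$\re\Delta$ by $3.3\MeV$ and changes $R_{\pL}$ by up to about $10\%$. We expect
the regular isospin breaking in the two-body interaction to correct the
amplitude by roughly $k_0/m_K\sim10\%$. This last figure is a power-counting
estimate and not a bound.

\subsection{Shape of the $\pL$ peak and the $\Sigma(1430)$}

In the leading approximation, the solution given in the Appendix yields
\begin{equation}
 N_j=\frac{\beta_j\|\sigma_0\|^2}{4}\,\frac{|\Delta|^2}{|D|^2},\qquad
 D=\tfrac12\left[(1-\az J_c)(1-\ao J_n)+(1-\ao J_c)(1-\az J_n)\right],
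\label{eq:shape}
\end{equation}
where $\sigma_0$ is the effective isoscalar source. The prefactor is smooth, and
$D$ is symmetric under $\az\leftrightarrow\ao$. Although the final pair has
$I=1$, the isoscalar and isovector interactions therefore enter the threshold
structure in the same way.

For a quantitative comparison we take the prefactor and the $a^{(I)}$ constant
and set $\gamma=0$. Define $u=J_c+k_0$, $v=J_n+k_0$ and
$\tilde a_I=a^{(I)}/(1+k_0a^{(I)})$. Then
$1-a^{(I)}J_c=(1+k_0a^{(I)})(1-\tilde a_Iu)$, and likewise for $J_n$ with $v$.
Equations~\eqref{eq:fhat} and \eqref{eq:isospin} at $W_c$ fix the average
\begin{equation}
 p\equiv\frac{\tilde a_0+\tilde a_1}{2}=\frac{a_p}{1+k_0a_p}
 =(-0.465+1.304i)\fm .
\end{equation}
Substituting in Eq.~\eqref{eq:shape}, we obtain
\begin{equation}
 \frac{N_{\pL}(W)}{N_{\pL}(W_c)}=\frac{|u-v|^2}{k_0^2}\,
 \frac{|1-pk_0|^2}{|1-p\,(u+v)+\tilde a_1(2p-\tilde a_1)\,uv|^2}.
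\label{eq:shapenorm}
\end{equation}
Once $a_p$ is fixed, $\ao$ appears only in the term proportional to $uv$. This
term is of second order in the small momenta and vanishes at $z=0$ and $z=-1$.

\begin{table}[htbp]
\caption{The normalized line shape of Eq.~\eqref{eq:shapenorm} for the three
sets of Eq.~\eqref{eq:sets}.}
\label{tab:shape}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 $z$ & $-2$ & $-1$ & $-1/4$ & $0$ & $1/2$ & $1$ & $2$\\
 $W-W_c$ (MeV) & $-10.5$ & $-5.2$ & $-1.3$ & $0$ & $2.6$ & $5.2$ & $10.5$\\
\hline
 A & 0.17 & 0.27 & 0.48 & 1 & 0.68 & 0.53 & 0.045\\
 B & 0.17 & 0.27 & 0.48 & 1 & 0.65 & 0.46 & 0.043\\
 C & 0.17 & 0.27 & 0.48 & 1 & 0.63 & 0.41 & 0.037\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:shape} shows the result. All three sets give an asymmetric peak,
about 6~MeV wide, that drops quickly above the thresholds. These are the
features described in Ref.~\cite{Song26}. They are also present for set C, whose
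isovector amplitude has no peak. Observing this structure would thus demonstrate
the threshold mechanism, but would not by itself confirm the $\Sigma(1430)$.

The ratio to the $K^-p$ distribution does isolate the isovector amplitude. From
a measured $R_j$ one forms $h_j=\rho_cR_j/|\Delta|^2$. For constant $\ao$ and
$\beta_j$, Eq.~\eqref{eq:Riso} gives
\begin{equation}
 \frac{h_j(W_n)}{h_j(W)}=
 \begin{cases}
 1+2\kappa_n\re\ao+\kappa_n^2|\ao|^2, & W_c<W<W_n,\\[2pt]
 1+2k_n\im\ao+k_n^2|\ao|^2, & W>W_n .
 \end{cases}
\label{eq:extract}
\end{equation}
The two slopes at $W_n$ determine the real and imaginary parts of $\ao$. In
addition, Eq.~\eqref{eq:RW} gives
\begin{equation}
 R_{\pL}(W_n)=(2.8\pm0.3)\%\times|1+k_0\ao|^2 .
\end{equation}
This value differs by a factor of $1.8$ between sets A and C, whereas the
normalized line shapes at the same energy differ by a factor of $1.3$.

\subsection{The $\pi^0\eta$ peak}

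For the second case of Eq.~\eqref{eq:cases}, the allowed decay is
$\psi(3686)\to\Lambda\bar\Lambda K^+K^-$ with the kaons in an $S$ wave.
Equations~\eqref{eq:master}, \eqref{eq:Riso}, \eqref{eq:shape} and
\eqref{eq:extract} apply unchanged. The $f_0(980)$ and $a_0(980)$ enter the
$\pi^0\eta$ line shape symmetrically, and only the $a_0(980)$ remains in the
ratio.

No atomic measurement is available here, so the ratio serves to measure the
scattering length. At $W_n$ one has $k_c=62.4\MeV$, $\gamma=1.80\MeV$ and
$\Delta=(4.9+68.3i)\MeV$. If $\pi^0\eta$ saturates the isovector absorption, then
$\beta_j=\im\ao_{K\bar K}$ and
\begin{equation}
 R_{\pi^0\eta}(2m_{K^0})=0.174\fm^{-1}\times\im\ao_{K\bar K}.
\end{equation}

Above $W_n$ there is also a bound that needs no dynamical input. For any $a$,
\begin{equation}
 |1-ik_na|^2-4k_n\im a=|1+ik_na|^2\ge0 .
\end{equation}
Together with Eqs.~\eqref{eq:isospin} and \eqref{eq:Riso}, this implies
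\begin{equation}
 \sum_{j\in I=1}R_j\le\frac{|\Delta|^2}{8k_n\rho_c}
 \;\xrightarrow{\ \gamma\to0\ }\;\frac{(k_c-k_n)^2}{8k_ck_n}.
\label{eq:bound}
\end{equation}
The bound holds for any energy dependence of $\ao$ and is attained for
$\ao=i/k_n$. At $W=1003.1\MeV$, where $k_n=62.7\MeV$, $\rho_c=94.3\MeV$ and
$\Delta=(3.7+31.6i)\MeV$, it gives $R_{\pi^0\eta}\le2.1\%$. A larger $S$-wave
ratio at this energy would require another source of isospin violation,
whatever the structure of the $a_0(980)$.

\subsection{Production with arbitrary isospin}
\label{sec:general}

We now allow an arbitrary source, including one-photon annihilation, and keep
the two-body interaction of Eq.~\eqref{eq:isospin}. The source enters through
three regular amplitudes: $\sigma_0$ and $\sigma_1$ for the threshold channels
with $I=0$ and $I=1$, and $b_j$ for channel $j$. From the Appendix,
\begin{align}
 A_j&=b_j+g_j\,(U_0\sigma_0+U_1\sigma_1),\qquad
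 U_0=\frac{\Delta}{2D},\qquad U_1=\frac{J_c+J_n-2\az J_cJ_n}{2D},
\label{eq:Ajgen}\\
 A_c&=\frac{X-J_nY}{\sqrt2\,D},\qquad
 X=\sigma_0+\sigma_1,\qquad Y=\ao\sigma_0+\az\sigma_1 .
\label{eq:Acgen}
\end{align}
Setting $J_c=J_n$ gives the remainder,
\begin{equation}
 \hat A_j=b_j+\frac{g_jJ_n\,\sigma_1}{1-\ao J_n}.
\label{eq:remainder}
\end{equation}
It has the form of an ordinary isovector production amplitude, with a single
cusp at $W_n$.

Take the regular quantities constant across the threshold region, and let
$(\cdot,\cdot)$ be the inner product of Eq.~\eqref{eq:N}, antilinear in its first
argument. Equation~\eqref{eq:Acgen} gives
\begin{equation}
 \frac{2|D|^2N_c}{\rho_c}=
 \begin{cases}
 \|X\|^2+2\kappa_n\re(X,Y)+\kappa_n^2\|Y\|^2, & W_c<W<W_n,\\[2pt]
 \|X\|^2+2k_n\im(X,Y)+k_n^2\|Y\|^2, & W>W_n .
 \end{cases}
\end{equation}
For given $\az\ne\ao$, the map from $(\sigma_0,\sigma_1)$ to $(X,Y)$ is
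invertible. The allowed distribution therefore determines, in principle, all the
products $(\sigma_I,\sigma_{I'})$. The forbidden distribution is then
\begin{equation}
 N_j=\beta_j\sum_{I,I'}U_I^*U_{I'}\,(\sigma_I,\sigma_{I'})
 +C+\re\,(C_0U_0+C_1U_1),
\label{eq:general}
\end{equation}
with $C=\rho_j\|b_j\|^2$ and $C_I=2\rho_jg_j(b_j,\sigma_I)$.

For $\pL$ the first term has no free normalization, because
$\beta_j=2h_j(W_c)|1+k_0\ao|^2$. The rest of the production mechanism reduces to
five real constants, which obey $|C_I|^2\le4C\beta_j\|\sigma_I\|^2$. This is the
form to compare with $\psi(3686)$ data if the photon contribution is sizable.

We have used only that the spectators are neutral and isoscalar. The same
$R_{\pL}$ therefore relates $J/\psi\to\Lambda\bar\Lambda\pi^0$ to
$J/\psi\to pK^-\bar\Lambda$, and fixes the strength of the threshold term that
was fitted in Ref.~\cite{Ren26}. It also applies to $\chi_{cJ}$ decays. There,
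charge conjugation forbids one-photon annihilation, so the leading approximation
should work best.

\section{Conclusions}

We have related the two threshold peaks of
$\psi(3686)\to\Lambda\bar\Lambda\pi^0\eta$ to the allowed decays into
$pK^-\bar\Lambda\eta$ and $\Lambda\bar\Lambda K^+K^-$. The relation is exact in
any coupled-channel description of the form~\eqref{eq:LS}, and it includes the
Coulomb force. For $\pL$, existing $K^-p$ threshold data fix its coefficient to
$12\%$, and the threshold term is about $4\%$ of the $K^-p$ distribution midway
between the thresholds. For $\pi^0\eta$, the ratio measures the isovector
$K\bar K$ scattering length and obeys a sharp unitarity bound.

The narrow $\pL$ peak appears whether or not the isovector amplitude has a
$\Sigma(1430)$ cusp. Information on that amplitude is better obtained from the
ratio of the forbidden and allowed distributions, which calls for measuring the
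two decays together.

These results concern the threshold regions. They do not fix the smooth part of
the distributions or the $\Lambda(1670)$ signal in $\pL$ found in
Ref.~\cite{Song26}, which have no $\sqrt\delta$ enhancement. A calculation of
those parts must include $\Lambda$--$\Sigma^0$ mixing and one-photon annihilation
along with $\pi^0$--$\eta$ mixing.

\section*{Appendix: Evaluation of the threshold amplitudes}

\subsubsection{Elimination of the distant channels}

Let $P$ denote the channels $c,n$ and $Q$ all the others. Solving the $Q$ rows of
Eq.~\eqref{eq:LS} and inserting the result in the $P$ rows gives
\begin{equation}
 A_Q=b+gJ_PA_P,\qquad A_P=\sigma+aJ_PA_P,
\label{eq:reduced}
\end{equation}
where
\begin{align}
 g&=(1-K_{QQ}J_Q)^{-1}K_{QP}, & a&=K_{PP}+K_{PQ}J_Q\,g,\nonumber\\
 b&=(1-K_{QQ}J_Q)^{-1}s_Q, & \sigma&=s_P+K_{PQ}J_Q\,b .
\end{align}
None of these quantities contains $J_c$ or $J_n$. Since
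$K_{PQ}=K_{QP}^\dagger=g^\dagger(1-J_Q^*K_{QQ})$, we have
\begin{equation}
 a=K_{PP}-g^\dagger J_Q^*K_{QQ}J_Q\,g+g^\dagger J_Q\,g,
 \qquad \frac{a-a^\dagger}{2i}=g^\dagger\rho_Q\,g .
\label{eq:unit}
\end{equation}

We choose phases such that $(|c\rangle\pm|n\rangle)/\sqrt2$ have $I=0$ and $I=1$,
respectively. If $K$ and $J_Q$ conserve isospin, then $a=\mathrm{diag}(\az,\ao)$
in this basis, and an isovector channel $j$ couples only to the second state,
with strength $g_j$. Equation~\eqref{eq:unit} then gives the sum rule in
Eq.~\eqref{eq:isospin}.

With $J_\pm=(J_c\pm J_n)/2$ and $F_{0,1}=(A_c\pm A_n)/\sqrt2$, the second of
Eqs.~\eqref{eq:reduced} reads
\begin{equation}
 \begin{pmatrix}1-\az J_+&-\az J_-\\ -\ao J_-&1-\ao J_+\end{pmatrix}
 \begin{pmatrix}F_0\\F_1\end{pmatrix}
 =\begin{pmatrix}\sigma_0\\ \sigma_1\end{pmatrix}.
\end{equation}
The determinant is $1-(\az+\ao)J_++\az\ao J_cJ_n=D$, and the solution is
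\begin{equation}
 F_0=\frac{(1-\ao J_+)\sigma_0+\az J_-\sigma_1}{D},\qquad
 F_1=\frac{\ao J_-\sigma_0+(1-\az J_+)\sigma_1}{D}.
\end{equation}
Inserting it in $A_j=b_j+g_j(J_-F_0+J_+F_1)$ and $A_c=(F_0+F_1)/\sqrt2$ gives
Eqs.~\eqref{eq:Ajgen} and \eqref{eq:Acgen}.

An isoscalar source has $b_j=\sigma_1=0$, which gives Eq.~\eqref{eq:shape}.
Scattering from channel $c$ corresponds to $s=Ke_c$, that is, to
$\sigma_I=a^{(I)}/\sqrt2$ and $b_j=g_j/\sqrt2$. For $J_c=J_n$ this gives the
amplitudes in Eq.~\eqref{eq:isospin}.

\subsubsection{The Coulomb loop and kaonic hydrogen}

Let $\kappa=-ik_c$ and $\nu=\gamma/\kappa$. The Coulomb Green function with one
point at the origin, normalized to $e^{-\kappa r}/r$ for $\gamma=0$, is given by
a Whittaker function. At small $r$,
\begin{equation}
 \frac{\Gamma(1-\nu)\,W_{\nu,1/2}(2\kappa r)}{r}
 =\frac1r-\kappa-2\gamma\left[\ln(2\kappa r)+\psi(1-\nu)+2\gamma_E-1\right]+o(1).
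\end{equation}
This differs from $J_c$ in Eq.~\eqref{eq:loops} by a real, energy-independent
term, which is absorbed in $K$ and $s$.

The argument leading to Eq.~\eqref{eq:fhat}, with $J_c=0$ as the reference,
gives $f_{cc}=f^0_{cc}/(1-J_cf^0_{cc})$. The atomic levels therefore satisfy
$a_pJ_c=1$, where we neglect the variation of $f^0_{cc}$ over the 8.6~keV binding
energy. Near the $1s$ level, $\kappa\to\gamma$, the expansion
$\psi(x)=-1/x-\gamma_E+O(x)$ yields
\begin{equation}
 J_c=\frac{4\gamma^3}{\kappa^2-\gamma^2}+2\gamma\,(1-\ln\alpha)
 +O(\kappa-\gamma).
\end{equation}
The complex level shift is $-(\kappa^2-\gamma^2)/(2\mu)$, so that
\begin{equation}
 -\varepsilon_{1s}-\frac i2\Gamma_{1s}
 =-\frac{2\alpha^3\mu^2a_p}{1+2\alpha\mu\,(\ln\alpha-1)\,a_p}.
\end{equation}
This is the resummed Deser formula~\cite{Meissner04,Baru09}. With
$2\alpha^3\mu^2=412$~eV/fm and $2\alpha\mu(\ln\alpha-1)=-0.1416\fm^{-1}$, the
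measured shift and width reproduce the central value in Eq.~\eqref{eq:ap}. The
quantity $a_p$ in Eq.~\eqref{eq:hc} is thus the one quoted by the experiment.

\begin{thebibliography}{99}

\bibitem{Achasov79} N.~N.~Achasov, S.~A.~Devyanin, and G.~N.~Shestakov,
Phys. Lett. B \textbf{88}, 367 (1979).

\bibitem{Hanhart07} C.~Hanhart, B.~Kubis, and J.~R.~Pel\'aez,
Phys. Rev. D \textbf{76}, 074028 (2007).

\bibitem{Dai26} L.~R.~Dai, W.-T.~Lyu, and E.~Oset, arXiv:2602.09136.

\bibitem{Ren26} Y.-S.~Ren, W.-T.~Lyu, and E.~Oset, arXiv:2607.06255.

\bibitem{Oller01} J.~A.~Oller and U.-G.~Mei{\ss}ner,
Phys. Lett. B \textbf{500}, 263 (2001).

\bibitem{Jido03} D.~Jido, J.~A.~Oller, E.~Oset, A.~Ramos, and U.-G.~Mei{\ss}ner,
Nucl. Phys. A \textbf{725}, 181 (2003).

\bibitem{Belle23} Y.~Ma \textit{et al.} (Belle),
Phys. Rev. Lett. \textbf{130}, 151903 (2023).

\bibitem{Feijoo26} A.~Feijoo, \`A.~Ramos, and J.~Torres-Rincon, arXiv:2610.01977.

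\bibitem{Marri26} S.~Marri and Z.~Rezaei, arXiv:2612.24709.

\bibitem{Song26} J.~Song, Y.-S.~Ren, and E.~Oset, arXiv:2611.36336.

\bibitem{Dalitz60} R.~H.~Dalitz and S.~F.~Tuan,
Ann. Phys. (N.Y.) \textbf{10}, 307 (1960).

\bibitem{Braaten08} E.~Braaten and M.~Lu,
Phys. Rev. D \textbf{77}, 014029 (2008).

\bibitem{Sone26} K.~Sone, Y.~Ichikawa, and T.~Hyodo, arXiv:2605.26658.

\bibitem{Achasov16} N.~N.~Achasov, A.~A.~Kozhevnikov, and G.~N.~Shestakov,
arXiv:1604.00177; see also N.~N.~Achasov and G.~N.~Shestakov, arXiv:1905.11729.

\bibitem{Dubynskiy07} S.~Dubynskiy, A.~Le~Yaouanc, L.~Oliver, J.-C.~Raynal, and
M.~B.~Voloshin, arXiv:0704.0293.

\bibitem{Li13} X.~Li and M.~B.~Voloshin, arXiv:1310.2889.

\bibitem{Aitchison72} I.~J.~R.~Aitchison, Nucl. Phys. A \textbf{189}, 417 (1972).

\bibitem{Oller97} J.~A.~Oller and E.~Oset, Nucl. Phys. A \textbf{620}, 438 (1997).

\bibitem{Oset98} E.~Oset and A.~Ramos, Nucl. Phys. A \textbf{635}, 99 (1998).

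\bibitem{Kong00} X.~Kong and F.~Ravndal, Nucl. Phys. A \textbf{665}, 137 (2000).

\bibitem{Dalitz64} R.~H.~Dalitz and F.~von~Hippel,
Phys. Lett. \textbf{10}, 153 (1964).

\bibitem{BESIII13} M.~Ablikim \textit{et al.} (BESIII),
Phys. Rev. D \textbf{87}, 052007 (2013).

\bibitem{Meissner04} U.-G.~Mei{\ss}ner, U.~Raha, and A.~Rusetsky,
Eur. Phys. J. C \textbf{35}, 349 (2004).

\bibitem{Baru09} V.~Baru, E.~Epelbaum, and A.~Rusetsky,
Eur. Phys. J. A \textbf{42}, 111 (2009).

\bibitem{Siddharta} SIDDHARTA-2 Collaboration, kaonic hydrogen results as quoted
in ``Coupled-channel $\bar KN$ interaction in a constituent quark model,''
arXiv:2612.07344.

\bibitem{Nowak78} R.~J.~Nowak \textit{et al.},
Nucl. Phys. B \textbf{139}, 61 (1978).

\bibitem{Mai12} M.~Mai and U.-G.~Mei{\ss}ner, arXiv:1202.2030.

\end{thebibliography}

\end{document}
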